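\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
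\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Resonance and Ulrich curves on $V_5$]{Resonance, Brill--Noether loci, and a Torelli theorem for Ulrich curves on the del Pezzo threefold $V_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the curves along which $r-1$ sections of a rank--$r$ Ulrich bundle on $V_5\subset\p^6$ degenerate. We extend the resonance criterion of Aprodu and Kim from $r=3$ to every $r\ge3$. We prove that a general such curve determines the bundle and the space of sections up to automorphisms of $V_5$, and that these curves form a rational subvariety of dimension $5r^2-3r-3$ of the moduli space of curves. A Brill--Noether general curve of genus $14$ lies in the closure of this subvariety for $r=3$ if and only if it carries a semistable bundle of rank $2$ and degree $18$ with five sections.
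\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\p^N$ be a smooth projective variety of dimension $n$. A vector bundle $\cE$ on $X$ is \emph{Ulrich} if the twists $\cE(-1),\dots,\cE(-n)$ have no cohomology \cite{ES03}. On a threefold, $r-1$ general sections of an Ulrich bundle of rank $r$ degenerate along a smooth curve, and the Hartshorne--Serre correspondence recovers the bundle from the embedded curve. This was used on del Pezzo threefolds by Arrondo and Costa \cite{AC00} and by Casanellas and Hartshorne \cite{CH12}. Ciliberto, Flamini, and Knutsen drew attention to the resulting maps to the moduli spaces of curves \cite[Section 5]{CFK23}.

On the quintic del Pezzo threefold $V_5\subset\p^6$, Ulrich bundles exist in every rank $r\ge2$ \cite{Fae05,LP21}. Those of rank $3$ give curves of genus $14$ and degree $18$, which do not dominate $\cM_{14}$. Aprodu and Kim \cite[Theorem 8]{AK24} characterized them as follows. Suppose that $C\subset\p^6$ is arithmetically Cohen--Macaulay (ACM), has this genus and degree, and satisfies $K_{4,3}(C,\cO_C(1))=0$. Then $C$ comes from an Ulrich bundle on a $V_5$ exactly when it carries a rank--$2$ bundle with determinant $\cO_C(1)$, five sections, and trivial resonance. Their theorem concerns one rank and a projective model given in advance. It leaves open which abstract curves occur, and in how many ways.

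The purpose of this paper is to treat all ranks and to pass to the abstract curve. Let $\cZ_r$ be the locus in the moduli space of curves obtained from rank--$r$ Ulrich bundles on $V_5$. We first prove the resonance criterion for every $r\ge3$, with a single normality condition in place of the ACM hypothesis (Theorem \ref{thm:criterion}). For $r=3$ we then give a criterion with no condition on the determinant, the syzygies, or the resonance: a general member of $\cZ_3$ is Brill--Noether general, and a Brill--Noether general curve lies in $\overline{\cZ}_3$ if and only if it has a semistable rank--$2$ bundle of degree $18$ with at least five sections (Theorem \ref{thm:genus14}). Our main result, Theorem \ref{thm:main}, says that for every $r\ge3$ the moduli map is birational onto its image modulo $\mathrm{Aut}(V_5)$, and that $\overline{\cZ}_r$ is a rational variety of dimension $5r^2-3r-3$ and a component of a Brill--Noether locus. In particular, $\overline{\cZ}_3$ has codimension $6$ in $\cM_{14}$. For $r\ge17$ the map is injective modulo $\mathrm{Aut}(V_5)$; for smaller $r$ we only prove generic injectivity.

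The closest earlier uniqueness results that we know are due to Ciliberto and Lazarsfeld \cite{CL84}, for complete intersections and certain determinantal curves in projective space. We borrow their use of Castelnuovo's method in Lemma \ref{lem:Gamma}. We also use Lazarsfeld's vector bundles on surfaces \cite{Laz86,Laz97}, which were applied to rank--two Brill--Noether problems on K3 sections in \cite{FO12}, and Kuznetsov's acyclic extensions of instantons \cite{Kuz12}.

The paper is organized as follows. Section \ref{sec:curves} collects the properties of $V_5$ and of the curves in question. Section \ref{sec:res} contains the resonance criterion. In Section \ref{sec:14} we treat genus $14$ by specializing to a K3 surface. In Section \ref{sec:moduli} we treat higher ranks by specializing to a reducible curve, and we prove the main theorem.

\medskip

We work over $\CC$.

\section{Ulrich bundles on $V_5$ and their curves}\label{sec:curves}

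In this section we fix the notation and describe the family of curves to be studied.

Let $V$ be a vector space of dimension $5$, and let $A\subset\wedge^2V^\vee$ have dimension $3$. The linear section $X=\Gr(2,V)\cap\p(A^\perp)\subset\p^6$ is a smooth threefold if and only if every nonzero form in $A$ has rank $4$ \cite[Proposition 2.24]{DK18}. We then call it a $V_5$. All such threefolds are projectively equivalent, and we fix one. It is ACM and is cut out by five Pfaffian quadrics, whose relations are generated by five linear ones. We have $\Pic X=\mathbb Z\cO_X(1)$, $\omega_X=\cO_X(-2)$, and $\chi(\cO_X(t))=5\binom{t+2}3+t+1$.

Let $\cU$ and $\cQ$ be the universal subbundle and quotient bundle on $X$. We use the following facts from \cite{Orl91,Fae05,Kuz12,KPS18,LP21}.

\begin{enumerate}[(F1)]
\item The bundles $\cU,\cQ$ are stable and ACM, with $H^0(\cU^\vee)=V^\vee$, $H^0(\cQ)=V$, and $\Hom(\cU,\cQ^\vee)=A$. The collection $(\cO_X(-1),\cU,\cQ^\vee,\cO_X)$ is strong exceptional. A sheaf $\cG$ with $H^\bullet(\cG)=H^\bullet(\cG(-1))=0$ lies in $\langle\cU,\cQ^\vee\rangle\subset D^b(X)$.
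\item The lines $\ell\subset X$ are parametrized by $\p(A)$, and finitely many pass through any point. Each has a resolution $0\to\cU\to\cQ^\vee\to\cI_\ell\to0$.
\item $\mathrm{Aut}(X)=\PGL_2$, acting through $V=\Sym^4\CC^2$ and $A=\Sym^2\CC^2$.
\item Stable Ulrich bundles exist in every rank $r\ge2$. Every Ulrich bundle $\cE$ of rank $r$ has a resolution $0\to\cU^{\oplus r}\to(\cQ^\vee)^{\oplus r}\to\cE(-1)\to0$.
\end{enumerate}

Ideal sheaves are taken in $X$ unless otherwise indicated. Recall that Ulrich bundles are ACM and globally generated, and that an Ulrich sheaf on a smooth variety is locally free \cite{ES03,CH12}. From now on, $r\ge3$.

\begin{defn}
An \emph{Ulrich curve of rank $r$} is a smooth curve $C\subset X$ with an exact sequence
\begin{equation}\label{eq:HS}
0\to W\otimes\cO_X\to\cE\to\cI_C(r)\to0,
\end{equation}
where $\cE$ is an Ulrich bundle of rank $r$ and $W\subset H^0(\cE)$ has dimension $r-1$. We denote by $\cH_r$ the set of these curves in the Hilbert scheme of $X$.
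\end{defn}

Since $\chi(\cE(t))=5r\binom{t+3}3$, such a curve has degree and genus
\[
d_r=\tfrac12r(5r-3),\qquad g_r=\tfrac53r(r-1)(r-2)+(r-1)^2.
\]
For every curve $C\subset X$ with these invariants,
\begin{equation}\label{eq:chi}
\chi(\cI_C(r-1))=0,\quad\chi(\cI_C(r-2))=r-1,\quad\chi(\cI_C(r-3))=7(r-1).
\end{equation}
We put $P=\omega_C(2-r)$ and consider the multiplication map
\[
\mu:H^0(P)\otimes H^0(\cO_C(1))\to H^0(P(1)).
\]

\begin{prop}\label{prop:basic}
An Ulrich curve $C$ of rank $r$ is ACM, and $H^0(\cI_C(r-1))=0$. The module $H^0_*(P)$ is generated by $H^0(P)=W^\vee$, and $\mu$ is bijective. In particular, the Petri map $H^0(\cO_C(1))\otimes H^0(\omega_C(-1))\to H^0(\omega_C)$ is surjective.
\end{prop}

\begin{proof}
The first sentence follows from \eqref{eq:HS}. Dualizing \eqref{eq:HS} gives
\[
0\to\cO_X(-r)\to\cE^\vee\to W^\vee\otimes\cO_X\to P\to0.
\]
The rest follows, because $H^1_*(\cE^\vee)=H^2_*(\cO_X)=0$ and $H^0(\cE^\vee(1))=H^3(\cE(-3))^\vee=0$.
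\end{proof}

\begin{prop}\label{prop:family}
The set $\cH_r$ is nonempty, constructible, and irreducible. Its closure contains every curve $C$ with a resolution
\begin{equation}\label{eq:res}
0\to\cU^{\oplus r}\oplus\cO_X(-1)^{\oplus(r-1)}\xrightarrow{\ \psi\ }(\cQ^\vee)^{\oplus r}\to\cI_C(r-1)\to0.
\end{equation}
\end{prop}

\begin{proof}
The maps $\psi$ that drop rank in codimension $2$ form an open subset of a vector space. By the Hilbert--Burch theorem, their degeneracy schemes are exactly the curves with a resolution \eqref{eq:res}, and they form a flat family. Impose the open conditions that the curve is smooth and that $\coker(\psi|_{\cU^{\oplus r}})(1)$ is Ulrich. The resulting set is nonempty by (F4) and Bertini's theorem. It maps onto $\cH_r$ by (F4) and $H^1(\cU(1))=0$.
\end{proof}

We will use specialization in the following form. Suppose that $C_0\in\overline{\cH}_r$ and that a general Ulrich curve carries a bundle with some constructible property. Then there is a family of curves $C_t\subset X$ over a smooth pointed curve $(T,0)$, with special fibre $C_0$, and a family of such bundles over $T\setminus\{0\}$. One passes to a finite cover of the base to obtain the latter. To compare two families we use a standard fact.

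\begin{lem}\label{lem:rigid}
Let $L_t,L'_t$ be two families of line bundles with at least $7$ sections on a family of nodal curves over $(T,0)$. Suppose that $L_0\simeq L_0'$, that $h^0(L_0)=7$, and that the Petri map of $L_0$ is surjective. Then $L_t\simeq L_t'$ for $t$ near $0$.
\end{lem}

\begin{proof}
The tangent space to $W^6(C_0)$ at $L_0$ is the annihilator of the image of the Petri map \cite[Chapter IV, \S4]{ACGH85}; the computation is the same for nodal curves. So the relative Brill--Noether scheme is unramified over $T$ at $L_0$, and two sections through this point agree near $0$.
\end{proof}

Let $\varphi_r:\cH_r\to\cM_{g_r}$ be the moduli map, with image $\cZ_r$. For $r=3$ it corresponds to the map $\varphi_{3,5}$ of \cite[Section 5]{CFK23}. The following extends \cite[Question 4]{AK24}.

\begin{ques}\label{ques}
Which curves belong to $\cZ_r$, and what are the fibres of $\varphi_r$?
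\end{ques}

\section{Vanishing resonance and Ulrich curves of arbitrary rank}\label{sec:res}

We first answer Question \ref{ques} for embedded curves. A rank--$2$ bundle $\cF$ has \emph{trivial resonance} if the kernel of $\det:\wedge^2H^0(\cF)\to H^0(\det\cF)$ contains no nonzero decomposable vector \cite{PS15,AK24}. Equivalently, no rank--one subsheaf of $\cF$ has two independent sections. The next lemma is the construction of Aprodu and Kim.

\begin{lem}\label{lem:res}
Let $\cF$ be a rank--$2$ bundle with trivial resonance on a smooth projective variety, with $h^0(\cF)\ge5$ and $h^0(\det\cF)\le7$. Then both inequalities are equalities. If $\det\cF$ is very ample, it embeds the variety in a $V_5$, and $\cF$ is the restriction of $\cU^\vee$.
\end{lem}

\begin{proof}
Put $n=h^0(\cF)$. The space $\p(\ker\det)$ misses $\Gr(2,n)$, so $\det$ has rank at least $2n-3$. Hence $n=5$, the map $\det$ is onto a space of dimension $7$, and its kernel is a three-dimensional space of forms of rank $4$. If $\det\cF$ is very ample, then $\cF$ is globally generated. The induced map to $\Gr(2,5)$ is the embedding by $|\det\cF|$, and it lands in the $V_5$ defined by $\ker\det$.
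\end{proof}

\begin{thm}\label{thm:criterion}
Let $r\ge3$, and let $C\subset\p^6$ be a smooth irreducible curve of degree $d_r$ and genus $g_r$, embedded by a complete linear system. Consider the condition
\[
H^1(\cI_{C/\p^6}(r-1))=0\quad\text{and}\quad K_{4,r}(C,\cO_C(1))=0.\tag{$*$}
\]
The following are equivalent:
\begin{enumerate}[(i)]
\item $(*)$ holds and $C$ lies on a $V_5$;
\item $C$ is an Ulrich curve of rank $r$ on a $V_5$;
\item $(*)$ holds and $C$ carries a rank--$2$ bundle $\cF$ with $\det\cF=\cO_C(1)$, $h^0(\cF)\ge5$, and trivial resonance.
\end{enumerate}
In this case the threefold is unique, the pair $(\cE,W)$ is unique up to isomorphism, and $\cF\simeq\cU^\vee|_C$.
\end{thm}

\begin{proof}
Green's duality \cite[Theorem 2.c.6]{Gre84} gives $K_{4,r}(C,\cO_C(1))^\vee\simeq K_{1,2-r}(C,\omega_C,\cO_C(1))$. The latter group is $\ker\mu$ whenever $H^0(P(-1))=0$.

(i) $\Rightarrow$ (ii). We may assume $C\subset X$. The sheaf $\cI_C(r-1)$ has no odd cohomology, so it has no cohomology by \eqref{eq:chi}. In particular $H^0(P(-1))=H^2(\cI_C(r-1))^\vee=0$, and $\mu$ is injective.

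Put $a=h^1(\cI_C(r-2))$ and $b=h^1(\cI_C(r-3))$. By \eqref{eq:chi}, $h^0(P)=r-1+a$ and $h^0(P(1))=7(r-1)+b$, so $b\ge7a$. Let $Y$ be a general hyperplane section of $X$, and $\Sigma=C\cap Y$. The restriction sequences give
\[
h^0(\cI_{\Sigma/Y}(r-1))=a,\qquad b\le h^0(\cI_{\Sigma/Y}(r-2))+a\le2a.
\]
Thus $a=b=0$ and $\mu$ is bijective.

As $\Ext^1(\cI_C(r),\cO_X)=H^0(P)$, there is a universal extension \eqref{eq:HS} with $W=H^0(P)^\vee$. The connecting maps $H^2(\cI_C(r-j))\to W\otimes H^3(\cO_X(-j))$ for $j=2,3$ are dual to the identity and to $\mu$. Hence $\cE(-j)$ has no cohomology for $j=1,2,3$, and $\cE$ is Ulrich.

(ii) $\Rightarrow$ (iii). Condition $(*)$ follows from Proposition \ref{prop:basic}. Since $\cQ^\vee(1)=\wedge^2\cQ$ is globally generated, $\cQ$ embeds in a sum of copies of $\cO_X(1)$. As $H^0(\cE(2-r))=0$, we get $H^0(\cQ\otimes\cE(1-r))=0$. The universal sequence then gives $H^i(\cU\otimes\cE(1-r))=0$ for $i=0,1$. Tensoring \eqref{eq:HS} with $\cU(1-r)=\cU^\vee(-r)$, we find $H^i(\cU^\vee\otimes\cI_C)=0$ for $i=0,1$. So $\cF=\cU^\vee|_C$ has $H^0(\cF)=V^\vee$, and $\ker\det=A$ contains no nonzero decomposable vector.

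(iii) $\Rightarrow$ (i). This is Lemma \ref{lem:res}.

Finally, $H^0(\cI_C(2))=0$, so the threefold is the intersection of the quadrics containing $C$. The extension \eqref{eq:HS} is the universal one by Proposition \ref{prop:basic}. Lemma \ref{lem:res} gives $\cF\simeq\cU^\vee|_C$. Here $\cU$ depends only on $X\subset\p^6$, because up to twist it is the image on $X$ of the skew-symmetric matrix in the minimal resolution of $X$.
\end{proof}

\section{Rank--two bundles on curves of genus $14$}\label{sec:14}

In this section $r=3$. A curve of genus $14$ is \emph{Brill--Noether general} if $h^0(M)h^1(M)\le14$ for every line bundle $M$. Equivalently, it has no $g^1_7$, $g^2_{11}$, or $g^3_{13}$.

\subsection{Brill--Noether general curves on $V_5$}
On such curves, triviality of the resonance is a stability condition.

\begin{lem}\label{lem:stable}
Let $C$ be Brill--Noether general of genus $14$, and let $\cF$ have rank $2$, degree $18$, and $h^0(\cF)\ge5$. Then $\cF$ is semistable if and only if its resonance is trivial. In this case $\cF$ is stable, $\det\cF$ embeds $C$ in a $V_5$, and $\cF=\cU^\vee|_C$.
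\end{lem}

\begin{proof}
Suppose that $\cF$ is semistable and has a line subbundle with two sections. The subbundle and the quotient have degrees between $8$ and $10$, so $h^0(\cF)\le4$, a contradiction. Conversely, if the resonance is trivial, every quotient line bundle has at least four sections and so has degree at least $14$. Thus $\cF$ is stable. Line bundles of degree $16$ or $18$ have $h^1\le2$. Hence $h^0(\det\cF)=7$ by Lemma \ref{lem:res}, $\det\cF$ is very ample, and the same lemma gives the embedding.
\end{proof}

We next show that $(*)$ holds after a deformation.

\begin{prop}\label{prop:limit}
Every nondegenerate Brill--Noether general curve $C\subset X$ of genus $14$ and degree $18$ belongs to $\overline{\cH}_3$.
\end{prop}

\begin{proof}
Here $h^0(\cO_C(1))=7$ and $|P|$ is a base-point-free pencil. The Hartshorne--Serre correspondence gives a rank--$3$ bundle $\cG$ with
\[
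0\to\cO_X(-1)^{\oplus2}\to\cG\to\cI_C(2)\to0,\qquad c_1(\cG)=0,\qquad H^\bullet(\cG(-1))=0.
\]
Neither $\cG(-1)$ nor $\cG^\vee(-1)$ has sections. So $\cG$ is slope semistable and $\Hom(\cG,\cU)=0$. Its only cohomology is $h^0(\cG)=h^1(\cG)=h^0(\cI_C(2))=:a$.

We claim that $a\le1$. Otherwise two integral quadric sections link $C$ to a curve $C'$ of degree $2$, which cuts on $C$ a divisor of degree $36-26=10$. Either $C'$ is a conic, or its ideal contains the product of the ideals of two lines, possibly equal. So $C$ has a $10$-secant plane or a $5$-secant line. Projecting from it gives a $g^3_{13}$, a contradiction.

If $a=0$, put $\widetilde\cG=\cG$. If $a=1$, let $\widetilde\cG$ be the nonsplit extension of $\cO_X$ by $\cG/\cO_X$. In both cases $\widetilde\cG\in\langle\cU,\cQ^\vee\rangle$ and $\Hom(\widetilde\cG,\cU)=0$. In the triangle $M_2^\bullet\otimes\cU\to M_1^\bullet\otimes\cQ^\vee\to\widetilde\cG$, the complex $M_1^\bullet=R\Hom(\cQ^\vee,\widetilde\cG)$ lies in degrees $\ge0$, and $M_2^\bullet=R\Hom(\widetilde\cG,\cU)^\vee[-1]$ lies in degrees $\le0$. Taking cohomology sheaves and comparing ranks and first Chern classes, we obtain
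\[
0\to\cU^{\oplus3}\to(\cQ^\vee)^{\oplus3}\to\widetilde\cG\to0.
\]
For $a=0$ this yields \eqref{eq:res}, and we are done.

Assume $a=1$, and let $\tau$ be the surjection $(\cQ^\vee)^{\oplus3}\to\widetilde\cG\to\cO_X$. Since $\Ext^1(\ker\tau,\cO_X)=0$, the bundle $\cG$ is the cohomology of a monad
\[
\cU^{\oplus3}\xrightarrow{(\rho,\sigma)}(\cQ^\vee)^{\oplus3}\oplus\cO_X\xrightarrow{(\tau,\lambda)}\cO_X
\]
with $\lambda=0$. Monads of this shape depend on $27+15+15+1$ parameters subject to $15$ equations. So every component of their space has dimension at least $43$. We show that those with $\lambda=0$ depend on at most $42$ parameters.

Write $\tau=(v_1,v_2,v_3)\in V^3$. It is surjective exactly when no plane isotropic for $A$ contains all the $v_i$. For $\lambda=0$ the map $\sigma$ is unconstrained, and the three columns of $\rho$ lie in the kernel of
\[
f_\tau:A^3\to V^\vee,\qquad(\omega_i)\mapsto\textstyle\sum\omega_i(\,\cdot\,,v_i).
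\]
If $f_\tau$ is onto, we count $15+15+3\cdot4=42$ parameters. Otherwise let $v\ne0$ annihilate its image. Then all $v_i$ lie in $v^\perp=\{w:A(v,w)=0\}$. If $v$ is not in the kernel of a nonzero form of $A$, then $v^\perp$ is an isotropic plane, which is excluded. So $[v]$ lies in the image of the map $\p(A)\to\p(V)$, $\omega\mapsto\ker\omega$. This map is injective, because a pencil of skew forms on a four-dimensional space has a degenerate member. It is given by the quadrics $\omega\wedge\omega$, so its image contains no line. Therefore $f_\tau$ has corank one and $\dim v^\perp=3$. We count at most $15+(2+9)+3\cdot5=41$ parameters.

Thus our monad is a limit of monads with $\lambda\ne0$, whose cohomology is $\coker\rho$. It remains to extend the two sections of $\cG(1)$. The image of $H^0(\tau(1))$ contains all linear forms vanishing on $\p^6\cap\bigcap_{v_i\ne0}\p(v_i\wedge V)$. This linear space is the zero locus of $\tau$ in $X$, so it is empty. Hence $H^0(\tau(1))$ is onto, $\cG(1)$ has no higher cohomology, and the sections extend. Their degeneracy loci deform $C$ to curves with a resolution \eqref{eq:res}.
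\end{proof}

\subsection{A curve on a K3 surface}
We now construct one curve on which the relevant bundles can be controlled. We refer to \cite{Huy16} for standard facts on K3 surfaces.

\begin{prop}\label{prop:K3}
There is a nondegenerate Brill--Noether general curve $C\subset X$ of genus $14$ and degree $18$ such that $\mu$ is bijective, and every semistable rank--$2$ bundle of degree $18$ on $C$ with at least five sections has determinant $\cO_C(1)$.
\end{prop}

\begin{proof}
\emph{The curve.} Take a K3 surface $S$ with $\Pic S=\mathbb ZH\oplus\mathbb ZB$, where $H^2=10$, $H\cdot B=8$, and $B^2=0$. The form $(xH+yB)^2=2x(5x+8y)$ does not represent $-2$. So, up to a change of sign, both the effective and the nef classes are those with $x\ge0$ and $5x+8y\ge0$. It follows that $|B|$ is an elliptic pencil and that all members of $|H|$ are integral. Isotropic effective classes have degree at least $8$ on $H$, so $H$ is very ample by Saint-Donat's criterion.

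By \cite{Laz86}, a smooth member of $|H|$ is Brill--Noether general of genus $6$, and a $g^1_4$ on it gives a globally generated rank--$2$ bundle on $S$ with determinant $H$, five sections, and no nonzero map to $\cO_S$. Its resonance is trivial. Indeed, a saturated subsheaf $\cO_S(D)$ with two sections would have a globally generated quotient. This forces $D=H$ and gives a nonzero map to $\cO_S$. By Lemma \ref{lem:res}, we may assume that $S\subset X$.

As $H^0(H-B)=0$, the space $H^0(H)\otimes H^0(B)$ embeds as a hyperplane in $H^0(H+B)$. Choose a smooth curve $C\in|H+B|$ whose equation is not in this hyperplane. It has genus $14$ and degree $18$, and $P=B|_C$. Restriction identifies $H^0(H)$ and $H^0(B)$ with $H^0(\cO_C(1))$ and $H^0(P)$, so $\mu$ is bijective.

\emph{A filtration.} Let $\cF$ be a bundle of rank $k$ on $C$ generated by an $n$-dimensional space of sections. The dual $\cN$ of the kernel of $\cO_S^{\oplus n}\to\cF$ is a vector bundle with
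\[
0\to\cO_S^{\oplus n}\to\cN\to\cF^\vee\otimes\omega_C\to0,\qquad\Hom(\cN,\cO_S)=0.
\]
Its Mukai vector is $(n,kC,s)$, where $s=n-\chi(\cF)$. Filter $\cN$ with torsion-free factors $\cN_1,\cN_2,\dots$ that are slope stable with respect to $C$ and have nonincreasing slopes, $\cN_1$ being a subsheaf. Let $(n_i,c_i,s_i)$ be their Mukai vectors, and put $\delta_i=c_i\cdot C$. Stable sheaves are simple, so
\begin{equation}\label{eq:mukai}
2n_is_i\le c_i^2+2.
\end{equation}
The last factor is generically generated and has no nonzero map to $\cO_S$. So its first Chern class is effective and nonzero, of degree at least $8$. Thus all $\delta_i>0$. By \eqref{eq:mukai}, $s_i<0$ if $c_i$ is not effective, and $s_i\le1/n_i$ if $c_i$ is a multiple of $B$. In particular:
\begin{enumerate}
\item[$(\dagger)$] factors of total degree $8$ contribute at most $1$ to $s$, and they contribute $1$ only if their total rank is one.
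\end{enumerate}

\emph{Brill--Noether generality.} Suppose that $\cF$ is the moving part of a $g^1_7$, $g^2_{11}$, or $g^3_{13}$. Then $n=2,3,4$ and $s\ge8,5,4$, respectively. By \eqref{eq:mukai} there are at least two factors, so $\delta_i<26$. The effective classes of such degrees are $B,2B,3B,H$. If no $c_i$ equals $H$, then $s\le3$. If $c_i=H$ and $n_i\ge2$, then $s_i\le6/n_i$, and $(\dagger)$ gives $s\le4$, with equality only for $n=3$. Both cases are impossible. So $\cN_1=\cO_S(H)$, and it maps nontrivially to $\cF^\vee\otimes\omega_C$. Then $\cF\subset P$, which is impossible as $|P|$ is a base-point-free pencil of degree $8$.

\emph{Rank--two bundles.} Let $\cF$ be semistable of rank $2$ and degree $18$ with $h^0(\cF)\ge5$. By Lemma \ref{lem:stable} it is generated by five sections, and $\cN$ has Mukai vector $(5,2C,13)$. Again there are at least two factors. We have $\sum\delta_i=52$ and $\delta_i\le44$.

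We claim that all slopes are at most $17$. Let $q$ be the rank of $\cN_1|_C\to\cF^\vee\otimes\omega_C$. The kernel of $\cN_1\to\cF^\vee\otimes\omega_C$ lies in $\cO_S^{\oplus5}$, so $\delta_1\le26q$. If $q<n_1$, the slope of $\cN_1$ is therefore at most $13$ when $n_1\le2$, and it is at most $44/3$ otherwise. If $q=n_1$, then $\cN_1|_C$ is a subsheaf of a semistable bundle of slope $17$. This proves the claim.

Put $\epsilon_i=4s_i-\delta_i$, so that $\sum\epsilon_i=0$. If $c_i$ is not effective or is a multiple of $B$, then $\epsilon_i\le-4$. For the other classes the slope bound gives $n_i\ge2$, and \eqref{eq:mukai} gives the following upper bounds. A dash marks a case excluded by the slope bound.
\[
\begin{array}{c|ccccccc}
c_i&H&H+B&2H-B&H+2B&2H&H+3B&2H+B\\\hline
\delta_i&18&26&28&34&36&42&44\\
c_i^2&10&26&8&42&40&58&72\\
\epsilon_i\ (n_i=2)&-6&2&-20&10&-&-&-\\
\epsilon_i\ (n_i\ge3)&-10&-10&-24&-6&-8&-2&4
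\end{array}
\]
Some $\epsilon_i$ is nonnegative. If $(n_i,c_i)=(2,H+B)$, the other factors have total rank $3$ and total degree $26$. Each of them has $\epsilon\le-4$, a contradiction. If $c_i=2H+B$, then $s_i\le12$ for $n_i=3$ and $s_i\le9$ for $n_i=4$, so $(\dagger)$ gives $s\le12$, again a contradiction.

Hence $(n_i,c_i)=(2,H+2B)$. All $\delta_j$ are even and their sum is $52$, so this is the only factor of slope $17$. It is therefore $\cN_1$, with $q=2$, and $\cN_1|_C\simeq\cF^\vee\otimes\omega_C$ by comparison of degrees. Taking determinants gives $\det\cF=H|_C$.
\end{proof}

\begin{thm}\label{thm:genus14}
A general Ulrich curve of rank $3$ is Brill--Noether general, and $\cU^\vee|_C$ is its only semistable bundle of rank $2$ and degree $18$ with at least five sections. A Brill--Noether general curve of genus $14$ belongs to $\overline{\cZ}_3$ if and only if it carries such a bundle.
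\end{thm}

\begin{proof}
Let $C_0$ be the curve of Proposition \ref{prop:K3}. It lies in $\overline{\cH}_3$ by Proposition \ref{prop:limit}. So a general $C\in\cH_3$ is Brill--Noether general, and $\cU^\vee|_C$ is stable by Theorem \ref{thm:criterion} and Lemma \ref{lem:stable}.

Suppose that a general $C$ has a bundle as in the statement whose determinant is not $\cO_C(1)$. Specialize $C$ to $C_0$. By Langton's theorem \cite[\S2.B]{HL10} the bundle has a semistable limit, which has at least five sections. Its determinant is $\cO_{C_0}(1)$. This contradicts Lemma \ref{lem:rigid}, because $\mu$ is the Petri map of $\cO_{C_0}(1)$. Uniqueness now follows from Lemma \ref{lem:stable} and Theorem \ref{thm:criterion}.

Taking semistable limits also shows that every curve in $\overline{\cZ}_3$ carries such a bundle. The converse follows from Lemma \ref{lem:stable} and Proposition \ref{prop:limit}.
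\end{proof}

\section{Uniqueness of the embedding and the moduli map}\label{sec:moduli}

For $r\ge4$ we show that the line bundle $\cO_C(1)$ is already determined by its degree and number of sections. The proof is by induction. In each step we attach to an Ulrich curve of lower rank a curve lying in a hyperplane.

\subsection{Curves on the quintic del Pezzo surface}
Let $Y\subset\p^5$ be a smooth hyperplane section of $X$, with hyperplane class $H$, and let $\ell\subset Y$ be a line. Fix $k\ge3$ and a smooth curve $\Gamma\in|kH+\ell|$. It is linearly normal, of degree $e=5k+1$ and genus $k(5k-3)/2$.

The growth estimate in the next proof is a form of Castelnuovo's lemma. It appears in the language of codes in \cite{MZ15}.

\begin{lem}\label{lem:Gamma}
The gonality of $\Gamma$ is at least $2k$. The only line bundle on $\Gamma$ of degree at most $e$ with at least six sections is $\cO_\Gamma(1)$.
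\end{lem}

\begin{proof}
Let $M\not\simeq\cO_\Gamma(1)$ satisfy $\deg M\le e$ and $h^0(M)\ge2$. Then $H^0(M(-1))=0$. Let $Z\subset\p^4$ be a general hyperplane section of $\Gamma$. Denote by $I_j\subset\CC^Z$ the image of $H^0(M(j))$, and by $c_j$ its codimension. Then
\begin{equation}\label{eq:sum}
c_0=e-h^0(M),\qquad\sum_{j\ge0}c_j=h^1(M(-1))=\tfrac12k(5k+7)-\deg M.
\end{equation}
Call a subspace of $\CC^Z$ \emph{uniform} if its restriction to every subset of $Z$ has maximal rank. By the uniform position theorem \cite[Chapter III, \S1]{ACGH85}, the $I_j$ and the five-dimensional space $J$ of linear forms are uniform. So are their orthogonal complements.

Fix $j\ge0$. Put $I=I_j$ and $I'=I_{j+1}^\perp$, of dimensions $a\ge2$ and $c=c_{j+1}$. The products $II'$ are orthogonal to $J$. If $c\ge1$, then $a+c+4\le e$. Indeed, otherwise some product of elements of $I$, $I'$, and $J$ would be supported at exactly one point.

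Suppose that $c\ge2$ and $a+c+4=e$. Choose any eight points $Z'\subset Z$, and split the others into sets of sizes $a-2$ and $c-2$. The elements of $I$ and of $I'$ vanishing on these sets give two uniform pencils on $Z'$. Their products lie in the three-dimensional space $(J|_{Z'})^\perp$. So the two pencils define the same injection $Z'\to\p^1$, up to a projectivity, and $(J|_{Z'})^\perp$ is the space of binary quadrics, up to rescaling at each point. By the residue theorem, $J|_{Z'}$ is then the space of binary quartics, up to rescaling. Thus any eight points of $Z$ lie on a rational normal quartic. Seven points determine such a curve, so all of $Z$ lies on one. As $e>8$, this quartic lies on every quadric containing $Y$. This is absurd, since $Y\cap\p^4$ is an irreducible quintic.

We conclude that $c_{j+1}\le\max(c_j-4,0)$ and $c_{j+1}\le\max(c_j-5,1)$. So the $c_j$ are bounded by $5k-1,5k-6,\dots,4,0$, and \eqref{eq:sum} gives $\deg M\ge2k$. If $h^0(M)\ge6$, they are bounded by $5k-5,5k-10,\dots,5,1,0$. Then $\deg M\ge6k-1>e$, a contradiction.
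\end{proof}

\subsection{A reducible limit of Ulrich curves}
Let $r=k+1\ge4$, and let $D$ be a general Ulrich curve of rank $k$, of degree $m=d_k$. Note that $d_r=m+e$. Choose a general pair $\ell\subset Y$. By (F2), $\ell$ misses $D$, and $\Sigma=D\cap Y$ consists of $m$ distinct points in linearly general position.

By \eqref{eq:HS}, the sheaf $\cI_{\Sigma/Y}(k)$ is globally generated and has no $H^1$. The sequence
\[
0\to\cI_{\Sigma/Y}(k)\to\cI_{\Sigma/Y}(kH+\ell)\to\cO_\ell(k-1)\to0
\]
shows that the middle term is globally generated. So we may choose a smooth $\Gamma\in|kH+\ell|$ through $\Sigma$. The curve $C_0=D\cup\Gamma$ is nodal, with set of nodes $\Sigma$.

\begin{lem}\label{lem:C0}
The curve $C_0$ belongs to $\overline{\cH}_r$. The bundle $\cO_{C_0}(1)$ has seven sections and surjective Petri map.
\end{lem}

\begin{proof}
There is an exact sequence $0\to\cI_D(k-1)\to\cI_{C_0}(k)\to\cO_Y(-\ell)\to0$. The first term has a resolution \eqref{eq:res} of rank $k$. By (F2), the last term is the cokernel of an injection $\cU\oplus\cO_X(-1)\to\cQ^\vee$. By (F1), $\Ext^1(\cQ^\vee,\cI_D(k-1))=0$, and sums of copies of $\cU$ and $\cO_X(-1)$ have no nontrivial extensions. So the two resolutions combine to a resolution \eqref{eq:res} for $C_0$. Hence $C_0\in\overline{\cH}_r$, and $C_0$ is ACM and nondegenerate.

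The sequence $0\to\omega_\Gamma(-1)\to\omega_{C_0}(-1)\to\omega_D\to0$ is exact on global sections, by duality and the linear normality of $\Gamma$. It therefore suffices to show that multiplication by linear forms maps $H^0(\omega_D)$ onto $H^0(\omega_D(1))$, and $H^0(\omega_\Gamma(-1))$ onto $H^0(\omega_\Gamma)$. The first holds by Proposition \ref{prop:basic}. The second holds because $H^0(Y,(k-1)H+\ell)$ surjects onto $H^0(\omega_\Gamma)$, the sheaf $\cO_Y(H+\ell)$ is $0$-regular, and $k\ge3$.
\end{proof}

We need an elementary case of the theory of compactified Jacobians \cite{OS79}.

\begin{lem}\label{lem:twist}
Consider a one-parameter smoothing of $C_0$, with a family of line bundles of degree $n$ on the smooth fibres. For every integer $u$, the family has a flat limit $\cJ$ on $C_0$ with
\[
0\to M_1\to\cJ\to M_2\to0,
\]
where $M_1$ and $M_2$ are line bundles on $D$ and $\Gamma$ of degrees $z$ and $n-m-z$, and $u-m<z\le u$. If $z=u-m+1$, then $\cJ$ is invertible and $\cJ|_D=M_1(\Sigma)$.
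\end{lem}

\begin{proof}
The total space is a normal surface. Extend the family to a reflexive sheaf $\mathcal L$, and put $N_i=\mathcal L(i\Gamma)/\mathcal L(i\Gamma-D)$, where all twists are reflexive. These are line bundles on $D$, with $N_i(-\Sigma)\subset N_{i-1}\subset N_i$. A multiple of $\Gamma$ is Cartier and has positive degree on $D$. So there is an $i$ with $\deg N_{i-1}\le u<\deg N_i$.

Take $\cJ=\mathcal L(i\Gamma)|_{C_0}$ and $M_1=N_{i-1}$. The degree of $M_2$ follows from the Euler characteristic. At each node, the torsion-free sheaf $\cJ$ is either free or equal to $N_i\oplus M_2$, and in the latter case $N_{i-1}=N_i$ there. If $z=u-m+1$, then $N_{i-1}=N_i(-\Sigma)$, so the latter case does not occur.
\end{proof}

\begin{prop}\label{prop:unique}
Let $C$ be a general Ulrich curve of rank $r\ge4$. Then $\cO_C(1)$ is its only line bundle of degree $d_r$ with at least seven sections.
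\end{prop}

\begin{proof}
Along with the statement, we prove by induction that for $r\ge3$ every line bundle $M$ on a general Ulrich curve of rank $r$ satisfies:
\begin{enumerate}[(a)]
\item $h^0(M)\le6$ if $\deg M<d_r$;
\item $h^0(M)\le5$ if $\deg M\le5r+1$;
\item $h^0(M)\le1$ if $\deg M\le3r-2$.
\end{enumerate}
For $r=3$ these follow from Brill--Noether generality. Let $r=k+1\ge4$, and assume them for $D$. We specialize $C$ to $C_0$ and apply Lemma \ref{lem:twist} to $M$. With $h_i=h^0(M_i)$, we have $h^0(M)\le h^0(\cJ)\le h_1+h_2$.

Suppose that $\deg M=d_r$ and $h^0(M)\ge7$. Take $u=m-1$, so that $0\le z<m$ and $\deg M_2=e-z$. Assume first that $z\ge1$. Then $h_2\le5$ by Lemma \ref{lem:Gamma}. By (a) we have $h_2\ge1$, so $z\le e$, and $h_1\le5$ by (b). Hence $h_1,h_2\ge2$. The gonality bounds for $D$ and $\Gamma$ give
\[
z\ge3k-1+(h_1-2),\qquad e-z\ge2k+(h_2-2).
\]
Their sum yields $e\ge5k+2$, a contradiction.

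So $z=0$, and $\cJ$ is invertible. By Lemma \ref{lem:Gamma} we must have $M_1=\cO_D$ and $M_2=\cO_\Gamma(1)$, and all sections of $M_2$ lift to $\cJ$. Thus $\cJ$ differs from $\cO_{C_0}(1)$ only by gluing constants $c_p\in\CC^*$ for $p\in\Sigma$. Multiplication by $(c_p)$ preserves the space of linear forms on $\Sigma$. It therefore defines a projectivity of $\p^5$ fixing every point of $\Sigma$. By general position all $c_p$ are equal, so $\cJ\simeq\cO_{C_0}(1)$. Lemmas \ref{lem:rigid} and \ref{lem:C0} give $M\simeq\cO_C(1)$.

This implies (a), since adding variable points to a counterexample would give infinitely many line bundles of degree $d_r$ with seven sections.

For (b), take $\deg M=5k+6$ and $u=5k+1$. Then $h_1\le5$, and $\deg M_2\le4$ gives $h_2\le1$. If $h_2=1$, then $z\le5k+6-m\le3$, so $h_1\le1$. In either case $h^0(M)\le5$.

For (c), take $\deg M=3k+1$ and $u=3k-2$. Then $h_1\le1$, and $\deg M_2\le2$ gives $h_2\le1$. One of them vanishes, because $\deg M_1+\deg M_2=3k+1-m<0$.
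\end{proof}

In large rank, the method of \cite{Laz97} removes the generality assumption.

\begin{prop}\label{prop:large}
For $r\ge17$, the conclusion of Proposition \ref{prop:unique} holds for every Ulrich curve $C$ of rank $r$.
\end{prop}

\begin{proof}
Since $\cI_C(r)$ is globally generated, $|\cI_C(r+1)|$ is very ample on the blow-up of $X$ along $C$. A very general member $S$ is smooth and isomorphic to its strict transform. It has $h^{2,0}(S)>0$, whereas the blow-up has $h^{2,0}=0$. By Moishezon's Noether--Lefschetz theorem \cite{Moi67}, the two Picard groups agree. So $\Pic S$ is generated by $C$ and the hyperplane class $H$.

Put $d=d_r=H\cdot C$, $h=H^2=5(r+1)$, and $\beta=C^2=\frac16r(5r^2-24r+7)$. Then
\[
\beta-4d=\tfrac16r(5r^2-84r+43)>0,\qquad h\beta\le\tfrac{25}6r^2(r-1)^2\le\tfrac23d^2.
\]
Let $M$ be the moving part of a line bundle of degree $d$ with at least seven sections. Two general sections of $M$ give a rank--$2$ bundle $\cN$ with $c_1=C$, $c_2=\deg M\le d$, and
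\[
0\to\cO_S^{\oplus2}\to\cN\to\cO_C(C)\otimes M^{-1}\to0.
\]
As $c_1^2>4c_2$, Bogomolov's theorem \cite[\S7.3]{HL10} gives an exact sequence
\[
0\to\cO_S(C-N)\to\cN\to\cI_{\xi/S}(N)\to0
\]
with $\xi$ finite, $N\cdot H<d/2$, and $N\cdot(C-N)\le d$. The two sections generate $\cI_{\xi/S}(N)$ away from $C$, and $N$ has smaller degree than $C$. So $N$ is effective without fixed part, and $N^2\ge0$.

Write $N=aH+bC$. Then
\[
0\le hN^2=(N\cdot H)^2-b^2(d^2-h\beta)<\tfrac14d^2-\tfrac13b^2d^2,
\]
so $b=0$. Now $a(d-ah)\le d$ and $ah<d/2$ give $a\le1$. Since $(C-N)\cdot H>0$, the map $\cO_S(C-N)\to\cO_C(C)\otimes M^{-1}$ is nonzero. Thus $M\subset\cO_C(1)$, and $h^0(M)\ge7$ forces equality.
\end{proof}

\subsection{The image of the moduli map}
We can now complete our answer to Question \ref{ques}.

\begin{thm}\label{thm:main}
Let $r\ge3$.
\begin{enumerate}[(i)]
\item Every fibre of $\varphi_r:\cH_r\to\cZ_r$ is a finite union of $\PGL_2$-orbits. A general fibre is a single orbit, and so is every fibre if $r\ge17$. Thus a general curve in $\cZ_r$ determines $(\cE,W)$ up to $\mathrm{Aut}(V_5)$.
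\item The variety $\overline{\cZ}_r\subset\cM_{g_r}$ is rational of dimension $5r^2-3r-3$.
\item For $r\ge4$, it is an irreducible component of the locus of curves with a $g^6_{d_r}$. For $r=3$, it is the only irreducible component containing Brill--Noether general curves in the locus of curves with a semistable bundle of rank $2$, degree $18$, and at least five sections.
\end{enumerate}
\end{thm}

\begin{proof}
(i) An isomorphism of Ulrich curves that preserves $\cO(1)$ comes from a projectivity. This projectivity preserves $X$ by Theorem \ref{thm:criterion}. So it suffices to count the line bundles that embed a given curve $C$ as an Ulrich curve. By Proposition \ref{prop:basic} they are isolated points of $W^6_{d_r}(C)$, hence finite in number. For $r\ge4$, uniqueness is given by Propositions \ref{prop:unique} and \ref{prop:large}. For $r=3$ and $C$ general, each of them is the determinant of a stable bundle with five sections, by Theorem \ref{thm:criterion} and Lemma \ref{lem:stable}. That bundle is unique by Theorem \ref{thm:genus14}.

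(ii) We use the no-name lemma \cite{BK85}: if a linear algebraic group acts generically freely on a variety, then every equivariant vector bundle has a basis of invariant sections over a dense invariant open set.

Let $E_1,E_2$ be vector spaces of dimension $r$. Let $R\subset\Hom(E_2,E_1\otimes A)$ be the open set of injective maps $\rho:E_2\otimes\cU\to E_1\otimes\cQ^\vee$ for which $\cE_\rho=(\coker\rho)(1)$ is Ulrich. By (F1), isomorphisms between the $\cE_\rho$ lift uniquely to these resolutions. By (i), the function field of $\overline{\cZ}_r$ is therefore the field of invariants of
\[
\big(\GL(E_1)\times\GL(E_2)\times\GL(W)\big)/\CC^*\times\PGL_2
\]
on the vector bundle over $R$ with fibres $\Hom(W,H^0(\cE_\rho))$.

The group $(\GL(E_1)\times\GL(E_2))/\CC^*\times\PGL_2$ acts generically freely on $R$. Indeed, a general $\cE_\rho$ is simple. Moreover, $\det\rho$ defines a smooth plane curve of degree $r\ge3$, whose group of projectivities is finite. After a general change of coordinates in $A$, this group meets $\PGL_2=\mathrm{SO}(A)$ trivially.

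Apply the no-name lemma to the bundle with fibres $\Hom(H^0(\cE_\rho),E_2\otimes(\CC^2\oplus A))$. Both spaces have dimension $5r$, so a general invariant section identifies them over an open set. We may thus compute the invariants on
\[
R\times\Hom(W,E_2)^{\oplus2}\times\big(\Hom(W,E_2)\otimes A\big).
\]
By Kronecker's normal form for pencils of $r\times(r-1)$ matrices, $(\GL(E_2)\times\GL(W))/\CC^*$ has a dense orbit with trivial stabilizer in the middle factor. Fixing a point of this orbit and dividing by $\GL(E_1)$, we are left with the action of $\mathrm{SO}(A)$ on $\Gr(r,A^{\oplus r})\times A^{\oplus r(r-1)}$.

The action on $A^{\oplus2}$ is generically free, and its quotient is given by the three entries of the Gram matrix. By the no-name lemma again, $\overline{\cZ}_r$ is birational to
\[
\mathbb A^3\times\Gr(r,3r)\times\mathbb A^{3r(r-1)-6}.
\]

(iii) The case $r=3$ follows from Theorem \ref{thm:genus14}. Let $r\ge4$. Deform a general Ulrich curve $C$ in a one-parameter family of curves $C_t$, carrying line bundles $L_t$ of degree $d_r$ with at least seven sections. We must show that $[C_t]\in\cZ_r$ for small $t$.

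By Proposition \ref{prop:unique}, $L_0=\cO_C(1)$, so $L_t$ embeds $C_t$ in $\p^6$. The maps $\Sym^jH^0(L_0)\to H^0(L_0^j)$ are onto. By semicontinuity, for $j\le r$ and small $t$ they remain onto, and $h^0(L_t^j)$ is constant. The ideals of $C$ and $X$ agree in degrees at most $3$. So the five quadrics of $X$ and their five linear relations extend to the ideal of $C_t$. These relations generate all relations at $t=0$, so the quadrics define a flat deformation of $X$. A small deformation of $X$ is again a $V_5$. The source and target of $\mu$ have constant dimension, so $\mu$ remains injective. Theorem \ref{thm:criterion} shows that $C_t$ is an Ulrich curve.
\end{proof}

\begin{rem}
The normality condition in $(*)$ cannot be omitted. The curve of Proposition \ref{prop:K3} lies on $X$ and has $K_{4,3}=0$, but it is contained in the quadric section $S$. By the same proposition and Lemma \ref{lem:stable}, no other line bundle embeds it as an Ulrich curve. So it lies in $\overline{\cZ}_3\setminus\cZ_3$, and the closure is needed in Theorem \ref{thm:genus14}. For the necessity of the Koszul condition, see \cite[Remark 9]{AK24}.
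\end{rem}

\begin{rem}
We do not know whether every fibre of $\varphi_r$ is a single orbit when $3\le r\le16$. The bound $r\ge17$ comes from the inequality $\beta>4d$ in Proposition \ref{prop:large}, and we do not claim that it is optimal.
\end{rem}

\begin{thebibliography}{ACGH85}

\bibitem[AK24]{AK24} M. Aprodu and Y. Kim, \emph{Resonance, syzygies, and rank--$3$ Ulrich bundles on the del Pezzo threefold $V_5$}, arXiv:2404.12051.

\bibitem[ACGH85]{ACGH85} E. Arbarello, M. Cornalba, P. Griffiths, and J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[AC00]{AC00} E. Arrondo and L. Costa, \emph{Vector bundles on Fano 3-folds without intermediate cohomology}, Comm. Algebra \textbf{28} (2000).

\bibitem[BK85]{BK85} F. Bogomolov and P. Katsylo, \emph{Rationality of some quotient varieties}, Mat. Sb. \textbf{126} (1985).

\bibitem[CH12]{CH12} M. Casanellas and R. Hartshorne, \emph{Stable Ulrich bundles}, with an appendix by F. Gei\ss{} and F.-O. Schreyer, Internat. J. Math. \textbf{23} (2012).

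\bibitem[CFK23]{CFK23} C. Ciliberto, F. Flamini, and A. L. Knutsen, \emph{Ulrich bundles on Del Pezzo threefolds}, J. Algebra \textbf{634} (2023).

\bibitem[CL84]{CL84} C. Ciliberto and R. Lazarsfeld, \emph{On the uniqueness of certain linear series on some classes of curves}, Lecture Notes in Math. \textbf{1092}, Springer, 1984.

\bibitem[DK18]{DK18} O. Debarre and A. Kuznetsov, \emph{Gushel--Mukai varieties: classification and birationalities}, Algebr. Geom. \textbf{5} (2018).

\bibitem[ES03]{ES03} D. Eisenbud and F.-O. Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[Fae05]{Fae05} D. Faenzi, \emph{Bundles over the Fano threefold $V_5$}, Comm. Algebra \textbf{33} (2005).

\bibitem[FO12]{FO12} G. Farkas and A. Ortega, \emph{Higher rank Brill--Noether theory on sections of K3 surfaces}, Internat. J. Math. \textbf{23} (2012).

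\bibitem[Gre84]{Gre84} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. \textbf{19} (1984).

\bibitem[Huy16]{Huy16} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Univ. Press, 2016.

\bibitem[HL10]{HL10} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Kuz12]{Kuz12} A. Kuznetsov, \emph{Instanton bundles on Fano threefolds}, Cent. Eur. J. Math. \textbf{10} (2012).

\bibitem[KPS18]{KPS18} A. Kuznetsov, Yu. Prokhorov, and C. Shramov, \emph{Hilbert schemes of lines and conics and automorphism groups of Fano threefolds}, Jpn. J. Math. \textbf{13} (2018).

\bibitem[Laz86]{Laz86} R. Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. \textbf{23} (1986).

\bibitem[Laz97]{Laz97} R. Lazarsfeld, \emph{Lectures on linear series}, IAS/Park City Math. Ser. \textbf{3}, Amer. Math. Soc., 1997.

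\bibitem[LP21]{LP21} K.-S. Lee and K.-D. Park, \emph{Moduli spaces of Ulrich bundles on the Fano 3-fold $V_5$}, J. Algebra \textbf{574} (2021).

\bibitem[MZ15]{MZ15} D. Mirandola and G. Z\'emor, \emph{Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory \textbf{61} (2015).

\bibitem[Moi67]{Moi67} B. Moishezon, \emph{Algebraic homology classes on algebraic varieties}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{31} (1967).

\bibitem[OS79]{OS79} T. Oda and C. S. Seshadri, \emph{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. \textbf{253} (1979).

\bibitem[Orl91]{Orl91} D. Orlov, \emph{Exceptional set of vector bundles on the variety $V_5$}, Moscow Univ. Math. Bull. \textbf{46} (1991).

\bibitem[PS15]{PS15} S. Papadima and A. Suciu, \emph{Vanishing resonance and representations of Lie algebras}, J. Reine Angew. Math. \textbf{706} (2015).

\end{thebibliography}

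\end{document}
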